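# Cosmology in $f(Q)$ gravity: A dynamical system analysis of structure growth beyond linear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical system studies of $f(Q)$ cosmology find an orbit that runs from a matter epoch with growing perturbations to a de Sitter epoch with frozen ones. That result is linear and quasi-static. We examine whether it survives nonlinearly, for general $f$ and at all scales. We show that a spatially periodic linear perturbation extends to second order only if it obeys an explicit quadratic condition at every time. The condition ties the free function of the background connection to the perturbation, however small the latter is. For the power-law and exponential models with vanishing connection, the growing modes seeded by a single primordial field violate it, and so are not tangent to any family of exact periodic solutions. Conversely, for non-degenerate planar perturbations the condition guarantees a formal extension to all orders. Finally, for every regular $f$ and every wavenumber, we construct a connection and a mode, both in closed form, that realize the passage from growth to freezing at all orders.

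## I. Introduction

General Relativity with a cosmological constant describes most cosmological data, but the smallness of that constant and the $H_0$ and $\sigma_8$ tensions keep alternatives under study. One of them takes as Lagrangian a function $f(Q)$ of the non-metricity scalar of a flat, torsion-free connection [1,2]. Its predictions for structure formation usually come from the quasi-static equation [2]

$$\ddot\delta+2H\dot\delta=\frac{\rho\,\delta}{2f_Q}.\tag{1}$$

Following the method of [3], Khyllep, Dutta, Saridakis and Yesmakhanova [4] joined (1) and the Friedmann equations into one autonomous system. For a power-law and an exponential model they found a matter saddle with growth rate $u=d\ln\delta/d\ln a=1$, followed by a de Sitter attractor with $u=0$. Later work treated general $f$ and other connections at the background level [5,6], and obtained closed-form growth for $\Lambda$CDM-mimicking models [7]. Equation (1) remains in use in data analyses [8].

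These backgrounds belong to the trivial branch of connections, which contains a function $\gamma(t)$ that the background equations leave arbitrary [9]. The linear perturbations of this branch are known [2,10–12]. Some modes of the full theory are absent from them, which signals strong coupling, and the theory contains a ghost [11,13]. Such mode counting does not tell us which linear solutions approximate nonlinear ones, nor whether the orbit of [4] is among them.

In this work we address that question with the notion of linearization instability, developed for General Relativity in [14]. We use two earlier observations: the connection equation is a conservation law [11], and the relevant component of its superpotential vanishes on the background [15]. We obtain:

- a necessary condition for extension to second order, for any $f$ and $\gamma$ (Theorem 1);
- its failure for the growing modes of the matter epoch with the usual connections (Theorem 2);
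- its sufficiency, to all orders, for non-degenerate planar perturbations (Theorem 3);
- an explicit all-order replacement for the orbit of [4] (Theorem 4).

To our knowledge these four results are new. None uses the quasi-static approximation.

Sec. II gives the field equations and their linearization. Sec. III contains the four theorems and applies them to the two models of [4]. Sec. IV summarizes the results and their limits.

## II. $f(Q)$ cosmology

We set $8\pi G=1$ and use the action $\int\sqrt{-g}\,[-f(Q)/2+\mathcal L_m]\,d^4x$. Let $C^\alpha_{\mu\nu}$ be the Levi-Civita connection minus the flat connection $\Gamma^\alpha_{\mu\nu}$, and let $C_\mu=C^\nu_{\mu\nu}$. Define

$$Q=g^{\mu\nu}\big(C_\alpha C^\alpha_{\mu\nu}-C^\alpha_{\beta\mu}C^\beta_{\nu\alpha}\big),\qquad \Phi=f_Q,\qquad U=\Phi Q-f .$$

Flatness gives $R=-Q+\mathring\nabla_\mu B^\mu$ with $B^\mu=g^{\alpha\beta}C^\mu_{\alpha\beta}-C^\mu$. The gravitational Lagrangian is therefore equivalent to $\frac12\sqrt{-g}\,(\Phi R+B^\mu\partial_\mu\Phi+U)$. We treat $\Phi$ as an independent field whose equation is $\Phi=f_Q(Q)$.

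For dust with velocity $V_\mu$, the metric equation is

$$\Phi G_{\mu\nu}-\tfrac12Ug_{\mu\nu}+X_{\mu\nu}-\tfrac12g_{\mu\nu}X^\alpha{}_\alpha=\rho V_\mu V_\nu,\qquad X_{\mu\nu}=C^\alpha_{\mu\nu}\partial_\alpha\Phi-C_{(\mu}\partial_{\nu)}\Phi .\tag{2}$$

With $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ and $\nabla$ the flat derivative, the connection equation is

$$\mathcal E_\alpha\equiv\nabla_\mu\nabla_\nu\mathcal P^{\mu\nu}_\alpha=0,\qquad \mathcal P^{\mu\nu}_\alpha=\mathfrak g^{\mu\nu}\partial_\alpha\Phi-\delta^{(\mu}_\alpha\mathfrak g^{\nu)\sigma}\partial_\sigma\Phi .\tag{3}$$

The Noether identity of diffeomorphism invariance expresses $\mathcal E_\alpha$ through the divergence of (2), the $\Phi$ equation and the dust equations.

### A. Background

We take the flat FLRW metric and the connection whose affine coordinates are $(\xi(t),x^i)$. Its only component is $\Gamma^0_{00}=\gamma=\ddot\xi/\dot\xi$. The connection vanishes in cosmic time for $\gamma=0$, and in conformal time for $\gamma=-H$. For every $\gamma$,

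$$Q=6H^2,\qquad \rho=Q\Phi-\tfrac12f\propto a^{-3},\qquad \dot P=-\tfrac12\rho,\qquad P\equiv\Phi H .\tag{4}$$

A prime denotes $d/dN$ with $N=\ln a$. We put

$$\beta=\dot\Phi,\quad W=a^3\beta,\quad p=\frac{W'}{W},\quad \epsilon=-\frac{\dot H}{H^2},\quad b=\frac{\beta}{H\Phi},\quad \Omega=\frac{\rho}{2\Phi H^2}=\epsilon-b,\quad r=\frac\gamma H .$$

The functions $f$ and $\gamma$ are smooth. Throughout we assume $H>0$, $\rho>0$ and

$$\Phi>0,\qquad f_{QQ}\ne0,\qquad \Phi+2Qf_{QQ}>0 .\tag{5}$$

Then $W=-6\rho a^3Hf_{QQ}/(\Phi+2Qf_{QQ})\neq0$. Two further assumptions are used only where stated.

- **(M) Matter epoch.** As $Q\to\infty$, $\Phi\to1$ and $Qf_{QQQ}/f_{QQ}\to n-2$ for some $n<1$. Then, as $a\to0$, we have $\epsilon\to\frac32$, $b\to0$ exponentially in $N$, and $p\to p_0=\frac92-3n>\frac32$.
- **(S) De Sitter future.** $\rho$ vanishes at some $Q_*>0$, and (5) holds on $[Q_*,\infty)$.

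### B. Linear perturbations

The equations of this subsection are known in other variables [2,10]. We derive the form that we need. All perturbations are spatially periodic, $\langle\cdot\rangle$ is the spatial mean, and first-order perturbations have zero mean. Write

$$ds^2=-(1+2\phi)dt^2+a^2(1-2\psi)d\mathbf x^2,\qquad V_\mu=-\partial_\mu(t+v),\qquad \delta\Phi=\beta\sigma,$$

and let the affine coordinates be $\xi^0=\xi(t+T)$ and $\xi^i=x^i+\partial_i\pi$. Set $\Delta=a^{-2}\partial_i\partial_i$, $\Pi=\partial_i\partial_i\pi$, and

$$m=\dot\psi+H\phi,\qquad M=\Phi m-H\beta\sigma,\qquad Y=\tfrac12\beta(\dot\Pi-\Delta T),\qquad Z=\rho v-2M .$$

To first order,

$$C^0_{ij}=g_{ij}(H-2H\phi-\dot\psi)-\partial_i\partial_jT,\qquad C^i_{0j}=(H-\dot\psi)\delta^i_j-\partial_i\partial_j\dot\pi,$$
$$C^0_{0i}=\partial_i(\phi-\dot T-\gamma T),\qquad C^j_{ij}=-\partial_i(3\psi+\Pi).$$

Of $C^0_{00}$, only the background value $-\gamma$ contributes. These components give $X_{00}=-C^i_{0i}\,\partial_t\Phi$, $X_{ij}=C^0_{ij}\,\partial_t\Phi$, and

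$$X_{0i}=\tfrac12\beta\,\partial_i\big[\phi+3\psi+\Pi-\dot T-\gamma T+(\gamma-H)\sigma\big],$$
$$\delta Q=-12Hm-4H\Delta T-2(3H+\gamma)Y/\beta .$$

The trace-free, $00$, trace and $0i$ parts of (2), the $\Phi$ equation and the dust equations are, in this order,

$$\Phi(\psi-\phi)=\beta T,\tag{6a}$$
$$\rho\delta=2\Phi\Delta\psi-6HM+Y,\tag{6b}$$
$$2\dot M+6HM-\rho\phi+Y=0,\tag{6c}$$
$$2Z=\beta\big[\phi+3\psi+\Pi-\dot T-\gamma T+(3H+\gamma)\sigma\big],\tag{6d}$$
$$m+\dot H\sigma=-\tfrac13\Delta T-\frac{(3H+\gamma)Y}{6H\beta},\tag{6e}$$
$$\dot v=\phi,\qquad \dot\delta=3\dot\psi+\Delta v .\tag{6f}$$

## III. Dynamical system analysis

We first put (6) in first-order form. The definition of $Z$ and (4) give $\rho(\sigma-v)=-2\Phi(m+\dot H\sigma)-Z$. Equation (6c) with $\dot v=\phi$ gives $\dot Z+3HZ=Y$. Inserting (6b) into the continuity equation and using (6a) and (6c), we find

$$\dot Y+6HY+6H\beta(m+\dot H\sigma)+\Delta\big[2\beta(\psi+HT+H\sigma)-Z\big]=0 .$$

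By (6e), this is $\dot Y+(3H-\gamma)Y=\Delta[Z-2\beta(\psi+H\sigma)]$.

Introduce the variables

$$\zeta=\psi+Hv,\quad h=Hv,\quad e=H(T-v),\quad w=\Pi+3\zeta,\quad y=\frac{Y}{\beta H},\quad z=\frac Z\beta,$$

together with $\theta=h+e$, $d=H(\sigma-v)$ and $\kappa=-\Delta/H^2$. On a Fourier mode, $\kappa=k^2/(aH)^2$. The equations become

$$\zeta'=b\,(d-\tfrac12z),\tag{7a}$$
$$h'=\zeta-(1+\epsilon)h-b\theta,\tag{7b}$$
$$e'=-(\epsilon+r)e+w+(3+r)d-2z,\tag{7c}$$
$$w'=-\kappa\theta+2y+3b\,(d-\tfrac12z),\tag{7d}$$
$$y'=-(p-\epsilon-r)y-\kappa(z-2\zeta-2d),\tag{7e}$$
$$z'=y-pz,\tag{7f}$$
$$\Omega d=-\tfrac13\kappa\theta+\tfrac16(3+r)y-\tfrac12bz .\tag{7g}$$

The comoving density contrast $\delta_c=\delta+3h$ follows from

$$\Omega\,\delta_c=-\kappa(\zeta-h)+\tfrac12b\,(y+3z).\tag{8}$$

For $k\ne0$ each step is reversible, so (7) is equivalent to (6). If given sources are added to (6), the same steps give (7) with sources. In particular, (6) is solvable for arbitrary smooth sources.

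### A. The integrability condition

Let $\lambda$ be the amplitude of the perturbation. We call a linear perturbation **integrable** if it is the $O(\lambda)$ term of periodic fields that solve all equations, flatness included, up to $O(\lambda^3)$. A perturbation tangent to a smooth family of exact periodic solutions is integrable.

We say that it is integrable **in the coincident gauge** if the perturbations of the affine coordinates are periodic too. The first notion is weaker, since it allows the connection to move towards the other flat branches at second order.

**Theorem 1.** *Let $\mathcal C(t)=W\langle y\,(d-e)\rangle$. If a linear perturbation is integrable, there are constants $c_1,\dots,c_4$ such that*

$$\mathcal C=c_1+c_2\,\xi+c_3\int W\dot\xi\,dt+c_4\int\frac{a\beta}{\dot\xi}\,dt .\tag{9}$$

*If it is integrable in the coincident gauge, then $c_3=c_4=0$.*

*Proof.* Use the perturbed affine coordinates of first order, so that $\Gamma=\lambda^2\Gamma_{(2)}+O(\lambda^3)$. Flatness at second order gives $\partial_0\Gamma_{(2)i\beta}^{\alpha}=\partial_i\Gamma_{(2)0\beta}^{\alpha}$. Hence $\ell_1=\langle\Gamma^0_{(2)ii}\rangle$ and $\ell_2=\langle\Gamma^i_{(2)0i}\rangle$ are constants. In the coincident gauge, $\Gamma_{(2)}$ consists of second derivatives of periodic functions, and both constants vanish.

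Since $\mathcal P$ is a density, $\mathcal E_\alpha=\partial_\mu J^\mu_\alpha-\Gamma^\sigma_{\mu\alpha}J^\mu_\sigma$, where

$$J^\mu_\alpha=\partial_\nu\mathcal P^{\mu\nu}_\alpha+\Gamma^\mu_{\nu\sigma}\mathcal P^{\sigma\nu}_\alpha-\Gamma^\sigma_{\nu\alpha}\mathcal P^{\mu\nu}_\sigma .$$

The non-zero background components are $\mathcal P^{ij}_0=(a\beta/\dot\xi^2)\delta^{ij}$ and $\mathcal P^{0i}_j=\frac12W\delta^i_j$. Moreover, (3) gives the exact relation

$$\langle\mathcal P^{00}_0\rangle=-I,\qquad I\equiv\langle\mathfrak g^{0i}\partial_i\Phi\rangle .\tag{10}$$

Both factors in $I$ vanish on the background. Thus $I=\lambda^2I_2+O(\lambda^3)$, where $I_2$ depends only on the linear perturbation. The mean of $\mathcal E_0$ at order $\lambda^2$ is

$$-\partial_0^2I_2+\partial_0\big(\ell_1\,a\beta/\dot\xi^2-\ell_2W\big)=0,\qquad \partial_0=d/d\xi .\tag{11}$$

In these coordinates, to first order, $\mathfrak g^{0i}=a^3\partial_i(a^{-2}T-\dot\pi)$ and $\partial_i\Phi=\beta\,\partial_i(\sigma-T)$. Integration by parts gives $I_2=2a^3\langle Y(\sigma-T)\rangle=2\mathcal C$. Integrating (11) twice yields (9). ∎

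Condition (9) restricts a whole function of time, and it has two immediate consequences.

- *Generic modes fail for every $\gamma$.* Take one Fourier mode with $h=e=y=z=0$ and $\zeta=1$ at some time. There $d-e=0$, $y'=2\kappa$, and $(d-e)'=\kappa(2+r-w)/(3\Omega)-w$. For all but one value of $w$, $\mathcal C$ has a zero of order exactly two, which an affine function of $\xi$ cannot have. Hence the modes integrable in the coincident gauge lie in the zero set of a non-zero quadratic form.

- *The perturbation determines the connection.* By (7g), the condition $\mathcal C=c_1+c_2\xi$ reads
$$(3+r)\langle y^2\rangle=\frac{6\Omega}{W}(c_1+c_2\xi)+\big\langle y\,(2\kappa\theta+6\Omega e+3bz)\big\rangle .\tag{12}$$
Where $\langle y^2\rangle>0$, this fixes $r$. For finitely many Fourier modes, (4), (7), (12) and $\ddot\xi=rH\dot\xi$ then form a closed system of ordinary differential equations with no free function. Multiplying the perturbation by $\lambda$ and the $c_i$ by $\lambda^2$ leaves $r$ unchanged. The back-reaction on the connection therefore does not weaken with the amplitude.

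### B. The matter epoch

Assume (M), and suppose that as $a\to0$

$$r\to r_0,\qquad -\tfrac32<r_0<p_0-\tfrac32 .\tag{13}$$

This includes $\gamma=0$ and $\gamma=-H$. We call a solution of (7) a **growing mode** if its six variables remain bounded in every Sobolev norm as $a\to0$. The proof below shows that $\zeta$ and $w$ then have limits $\zeta_0(\mathbf x)$ and $w_0(\mathbf x)$. It also shows that $\delta_c\sim\frac25\Delta\zeta_0/H^2\propto a$. These are thus the modes of the matter point $u=1$ of [4].

**Theorem 2.** *Let*

$$r_*=-1+\frac{4p_0(p_0-8)}{5(p_0+1)} .\tag{14}$$

*Consider a growing mode for which either*

*(a) $\langle\partial_i\zeta_0\,\partial_iw_0\rangle\ne0$, or*

*(b) $w_0=0$, $\zeta_0\ne0$ and $r_0\ne r_*$.*

*Then it is not integrable in the coincident gauge on any interval $(0,t_1)$. If in addition $r_0\notin\{-1,\pm\frac12,\frac12p_0-1\}$, or if $\gamma=-H$, it is not integrable there at all.*

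In particular, for $r_0\neq r_*$ the theorem covers every mode seeded by one primordial field, by which we mean $w_0=c\,\zeta_0\,$ with $c$ a real constant and $\zeta_0\neq0$.

*Proof.* We use an elementary fact. Let $q$ be a bounded solution of $q'=-Aq+\omega F$ as $N\to-\infty$, with $A\to A_0>0$, $\omega>0$ and $\omega'/\omega\to s\ge0$. The homogeneous solution is unbounded, so $q$ is the Duhamel integral from $-\infty$. Hence $q=O(\omega)$ if $F$ is bounded, and $q/\omega\to F_0/(A_0+s)$ if $F\to F_0$.

Let $\eta=(aH)^{-2}$, so that $\eta'/\eta\to1$. By (13), this fact applies to (7b), (7c), (7e) and (7f). Equations (7e), (7f) and (7g) give in turn $y,z,d=O(\eta)$. Then (7a) and (7d) give $\zeta=\zeta_0+o(\eta)$ and $w=w_0+O(\eta)$. With $L=-\partial_i\partial_i\zeta_0$ we obtain

$$h\to\tfrac25\zeta_0,\qquad e\to\frac{w_0}{\frac32+r_0},\qquad \frac y\eta\to y_1=\frac{2L}{p_0-\frac12-r_0}.$$

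Equation (8) now gives the stated behavior of $\delta_c$. Such modes exist for any trigonometric polynomials $\zeta_0,w_0$. Indeed, in the variables $(\zeta,w,h,e,y/\eta,z/\eta)$ the system is triangular up to exponentially small terms, so Picard iteration from $N=-\infty$ converges.

In case (a),

$$\mathcal C=-W\eta\left[\frac{\langle y_1w_0\rangle}{\frac32+r_0}+o(1)\right],\qquad\langle y_1w_0\rangle\ne0 .\tag{15}$$

In case (b), $w/\eta$, $z/\eta$, $d/\eta$ and $e/\eta$ converge to

$$w_1=2y_1-\tfrac25L,\qquad z_1=\frac{y_1}{p_0+1},\qquad d_1=\frac{3+r_0}{9}\,y_1-\frac4{45}L,\qquad e_1=\frac{w_1+(3+r_0)d_1-2z_1}{\frac52+r_0}.$$

Therefore

$$(\tfrac52+r_0)(d_1-e_1)=\tfrac49L-\Big(\frac{3+r_0}{18}+\frac{2p_0}{p_0+1}\Big)y_1=\tfrac5{18}(r_*-r_0)\,y_1,$$

and so

$$\mathcal C=W\eta^2\left[\frac{5(r_*-r_0)}{9(5+2r_0)}\langle y_1^2\rangle+o(1)\right].\tag{16}$$

Say that a function $F$ has exponent $s$ if $N^{-1}\ln|F|\to s$. By (15) and (16), $\mathcal C$ has exponent $p_0+1$ or $p_0+2$. Taking $\xi$ and the integrals from $t=0$, the four functions in (9) have exponents

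$$0,\qquad r_0+\tfrac32,\qquad p_0+r_0+\tfrac32,\qquad p_0-r_0-\tfrac12 .$$

A non-zero combination of functions with distinct exponents has one of those exponents. The first two are distinct and less than $p_0$, which proves the first claim.

Away from the four listed values of $r_0$, all four exponents are distinct and differ from $p_0+1$ and $p_0+2$. For $\gamma=-H$ the two integrals in (9) are proportional, and the exponents are $0$, $\frac12$ and $p_0+\frac12$. This proves the second claim. ∎

### C. Extension to all orders

We call a perturbation **planar** if its scalar variables are finite cosine series in $x=x^1$.

**Theorem 3.** *Let a planar solution of (7) satisfy $\mathcal C=c_1+c_2\xi$ on a time interval. Suppose that on this interval either*

*(a) $\langle y^2\rangle>0$, or*

*(b) the solution is proportional to $\cos kx$, $y\equiv0$, and the amplitude of $d-e$ has no zero.*

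*Then it extends to a formal power series in $\lambda$ that solves the full equations in the coincident gauge on the whole interval. In case (a) this may require an $O(\lambda)$ change of $\gamma$.*

*Proof.* We take

$$ds^2=-(1+2\phi)dt^2+a^2(1-2\psi)\big[e^{4\Sigma}dx^2+e^{-2\Sigma}d\mathbf x_\perp^2\big],$$
$$\xi^0=\xi_\lambda(t+T),\qquad \xi^1=x+\partial_x\pi,\qquad \ddot\xi_\lambda/\dot\xi_\lambda=\gamma+\sum_{j\ge1}\lambda^j\gamma_j .$$

Here $\Sigma=\Sigma(t)$, and the other two affine coordinates are unperturbed. All scalars are even in $x$, and $\phi,T,\pi$ have zero mean. A subscript $j$ now denotes the coefficient of $\lambda^j$.

The equations for homogeneous fields do not contain $\gamma$. Hence $\gamma_j$ first appears at order $j+1$, through the terms $\gamma(\sigma-T)$ in (6d) and $\gamma Y$ in (6e), evaluated on the linear solution.

The quantity $I$ of (10), computed in the exact affine coordinates, is invariant under reparametrization of $\xi^0$. As a function of $t+T$ it therefore has no explicit dependence on $\gamma$. In those coordinates $\langle\mathcal E_0\rangle=-\partial_0^2I$ exactly.

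The induction hypothesis at stage $j$ is that all equations hold modulo $\lambda^{j+1}$ and

$$I=2\lambda^2(c_1+c_2\xi^0)\quad\text{modulo }\lambda^{j+2}.\tag{17}$$

It holds for $j=1$. We must find $\gamma_j$ and the fields of order $j+1$. Their equations have sources built from lower orders and containing finitely many harmonics. Their residuals obey the linearized Noether identity, because all lower-order residuals vanish.

*The mean.* The means of the $0x$ equation and of $\mathcal E_1$ vanish by parity. The mean of $\mathcal E_0$ vanishes at order $j+1$ by (17).

The trace-free equation is $(a^3\Phi\dot\Sigma_{j+1})^{\displaystyle\cdot}=\text{source}$. The trace equation is a linear differential equation for the mean of $M$, and the $\Phi$ equation prescribes the mean of $m+\dot H\sigma$. These two quantities determine $m$ and $\sigma$, since $\Phi\dot H+H\beta=-\rho/2\ne0$. The means of $\psi$, $v$ and $\delta$ follow by integration.

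The Noether identity now says that $a^3$ times the residual of the $00$ equation is constant. We set it to zero by choosing the initial mean density.

*The non-zero harmonics.* These obey (7) with known sources and with terms linear in $r_j=\gamma_j/H$. The latter are $r_j(d-e)_1$ in (7c), $r_jy_1$ in (7e), and $\frac16r_jy_1$ in (7g). Any solution also satisfies the connection equation, by the Noether identity. It remains to arrange (17) at order $j+2$, which reads

$$W\big\langle y_{j+1}(d-e)_1+y_1(d-e)_{j+1}\big\rangle=c_2\xi_j+\text{known terms}.\tag{18}$$

In case (a), (7g) shows that $r_j$ occurs in (18) with coefficient $W\langle y_1^2\rangle/(6\Omega)\ne0$. We solve for $r_j$ and substitute it into (7) and into the linear equation for $\xi_j$. The result is a finite linear system with smooth coefficients, which is solvable on the whole interval.

In case (b), $c_1=c_2=0$, and (18) prescribes the $\cos kx$ coefficient of $y_{j+1}$. For this harmonic we obtain, in order:

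1. $z$ from (7f);
2. $\zeta+d$ from (7e);
3. $\zeta$ from (7a);
4. $\theta$ from (7g);
5. $h$ from (7b) and $w$ from (7d).

None of these steps involves $r_j$, because $y_1=0$. Finally (7c), with $e=\theta-h$, determines $r_j$, because $(d-e)_1$ has no zero. The other harmonics do not involve $r_j$ and are solved directly. At second order the harmonic $k$ has no source, so we may take $\gamma_1=0$. ∎

### D. An orbit from matter domination to de Sitter

**Theorem 4.** *Assume (M) and (S), and fix $k>0$. Define*

$$\zeta=\frac1\Phi,\qquad\theta=\frac{3\Omega\zeta}{\kappa},\qquad\chi=\frac Ha\int_0^ta\,\Omega\,(\theta+\zeta)\,dt,\qquad\Pi=3\int_t^\infty H\Omega\zeta\,dt,$$

*and choose the connection*

$$\frac{\gamma}{H}=r=1+\frac{\Pi-\Omega\theta}{\chi}.\tag{19}$$

*Then $r$ is smooth for all $t>0$. It tends to $-\frac12$ in the past and to $1$ in the future. The amplitudes*

$$\zeta,\qquad y=z=0,\qquad d=-\zeta,\qquad e=\chi-\zeta,\qquad h=\theta-e,\qquad w=\Pi+3\zeta,\tag{20}$$

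*multiplied by $\cos kx$, solve (7) and extend formally to all orders for $0<t<\infty$. The amplitude of the density contrast is*

$$\delta_c=-k^2D-3E,\qquad D=P\int_0^t\frac{dt}{a^2P^2},\qquad E=P\int_0^t\frac{\dot\Phi\,dt}{\Phi^2P}.\tag{21}$$

*Here $D$ is the growing solution of (1), and $|E|\le|1-1/\Phi|$.*

*The contrast $\delta_c$ has a finite limit as $t\to\infty$, and $u=\delta_c'/\delta_c\to0$ for all but at most one $k$. If $n<\frac23$, then $u\to1$ as $t\to0$.*

*Proof.* By (4) and (5), $Q$ decreases from $\infty$ to $Q_*$. Since $\theta\propto1/(a\Phi^2)$, and $\Omega=O(a^{-3})$ at late times, the integrals converge. All of $\zeta,\theta,\chi,\Pi$ are positive, so (19) is smooth. The definitions give

$$\zeta'=-b\zeta,\qquad\theta'=-(1+2b)\theta,\qquad\chi'=-(1+\epsilon)\chi+\Omega(\theta+\zeta),\qquad\Pi'=-3\Omega\zeta .$$

Equations (7a) and (7d)–(7g) follow at once. Using $\Omega+b=\epsilon$, both sides of (7b) equal $(1+\epsilon)\chi-(1+\epsilon+b)\theta-\epsilon\zeta$. Equation (7c) becomes

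$$-(1+\epsilon)\chi+\Omega\theta+\epsilon\zeta=-(\epsilon+r)\chi+\epsilon\zeta+\Pi,$$

which is (19). Since $y=0$ and $d-e=-\chi\neq0$, Theorem 3(b) applies.

As $t\to0$, we have $Ht\to\frac23$ and $\Omega\to\frac32$. Hence $\chi/\theta\to1$, while $\Pi=O(|\ln a|)$, and so $r\to-\frac12$. As $t\to\infty$, $a\chi$ is bounded below by a positive constant, while $\Pi$ and $\Omega\theta$ are $O(a^{-3})$. Thus $r\to1$.

The potential $\psi=\chi-\theta$ satisfies $\psi'=-(1+\epsilon)\psi+\Omega\zeta+b\theta$, and $a\psi/H\to0$ as $t\to0$. Therefore

$$\psi=\frac Ha\int_0^ta\,(\Omega\zeta+b\theta)\,dt .$$

Inserting this into $\delta_c=-\kappa\psi/\Omega$ gives (21).

By (4), $\ddot P=-3H\dot P$, so $P$ solves (1). Then so does $D$, by reduction of order, as in Heath's formula in General Relativity [16]. The bound on $E$ holds because $P$ decreases and $\Phi$ is monotonic.

Finally,

$$D'=-\Omega D+\frac1{a^2HP},\qquad E'=-\Omega E+\frac b\Phi .$$

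At late times $P$ has a positive limit, so $D$ and $E$ converge and their derivatives tend to zero. Since $D(\infty)>0$, the limit of $\delta_c$ vanishes for at most one $k$. At early times $D\sim\frac25(aH)^{-2}$ and $D'/D\to1$, while $E$ and $E'$ are at most $a^{3(1-n)+o(1)}$. These are negligible for $n<\frac23$. ∎

On this orbit, the relative error of the quasi-static result is at most $3|1-1/\Phi|/(k^2D)$ at all times.

The connection depends on the wavelength. Writing $\theta=\hat\theta/k^2$ and $\chi=\chi_1+\chi_2/k^2$, we have

$$r=1+\frac{k^2\Pi-\Omega\hat\theta}{k^2\chi_1+\chi_2},$$

which is strictly increasing in $k$ at every time. There is no conflict with Theorem 2, because $\theta$ is unbounded as $a\to0$.

### E. Model I: $f=Q+\alpha(Q/Q_0)^n$

Let $\alpha\ne0$, $n<1$ and $n\ne0$. Then (M) holds with the same $n$. Put $s=(f-Q)/Q$, so that

$$\rho=\tfrac12Q\,[1-(1-2n)s],\qquad\Phi=1+ns,\qquad\Phi+2Qf_{QQ}=1-n(1-2n)s .$$

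- *Vanishing connection.* By (14), $r_*<-1$ for $-\frac76<n<1$. This contains the range $0<n<1$ favored in [4]. Hence no single-field growing mode is integrable, either for $\gamma=0$ or for $\gamma=-H$.

- *The value $n=\frac56$.* For $\gamma=0$ this has $r_0=\frac12p_0-1$ and needs a separate check. Here $W/a^2\propto1-s/9+O(s^2)$ with $s$ of exponent $\frac12$. The functions in (9) therefore have a basis with exponents $0,\frac32,2,\frac72$. Since $\mathcal C$ has exponent $3$ or $4$, the conclusion is unchanged.

- *The consistent orbit.* For $\alpha>0$ and $n<\frac12$, (S) holds, with $s=1/(1-2n)$ at $Q_*$. Theorem 4 gives the transition from $u=1$ to $u=0$.

### F. Model II: $f=Q\,e^{\nu Q_0/Q}$

For this model [17], take $\nu>0$ and put $s=\nu Q_0/Q$. Then

$$\rho=Qe^s(\tfrac12-s),\qquad\Phi=(1-s)e^s,\qquad Qf_{QQ}=s^2e^s .$$

Thus (S) holds with $s=\frac12$ at $Q_*$, and (M) holds with $n=-1$ and $p_0=\frac{15}2$.

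- *Vanishing connection.* We have $r_*=-\frac{23}{17}$. No single-field growing mode is integrable for $\gamma=0$ or $\gamma=-H$.
- *The consistent orbit.* Theorem 4 applies for every $\nu>0$ and gives the transition from $u=1$ to $u=0$.

In both models, with $\gamma=0$ or $\gamma=-H$, all coefficients are analytic in $t$. For finitely many Fourier modes, if (9) held on one interval, it would hold back to $t=0$. The obstruction is therefore present on every time interval of the regular history, and not only near the big bang.

## IV. Conclusions

We examined whether the growth history found by the combined dynamical analysis of $f(Q)$ cosmology [4] is consistent beyond linear order. The answer depends on the connection function $\gamma$, which appears neither in the Friedmann equations nor in (1).

Every integrable perturbation must satisfy (9). For the two models of [4] with vanishing connection, in the parameter ranges given above, the single-field growing modes do not. They solve the linear equations but are not limits of smooth families of exact periodic solutions. This turns the strong-coupling warning of [11,13] into an explicit obstruction for the modes used in phenomenology.

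The obstruction can be removed by letting the perturbation select the connection. For every $f$ obeying (M) and (S), and for every wavenumber, (19)–(21) give a solution that holds at all scales and extends to all orders. Its density contrast agrees with the quasi-static one up to a bounded, scale-independent term, and it freezes at late times.

These results have the following limits:

- The all-order solutions are formal. We prove neither convergence nor stability, and they do not remove the ghost of the theory.
- Sufficiency is established only for planar perturbations. Further conditions may arise without that symmetry.
- The necessary condition assumes spatial periodicity.
- Theorem 2 leaves open the modes with $w_0\ne0$ and $\langle\partial_i\zeta_0\,\partial_iw_0\rangle=0$.
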